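\documentclass{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\I{\sqrt{-1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\Orb{\mathcal{O}}
\def\neta{\lie{n}_{\eta}}
\def\Ann{\operatorname{Ann}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\sgn{\mathrm{sgn}}

\title[Irreducibility of the spaces of Whittaker vectors]
{On the irreducibility of the spaces of continuous Whittaker vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
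The multiplicity one theorem for Whittaker models fails for real groups which are not quasi-split. Matumoto asked whether the continuous Whittaker vectors of an irreducible representation form, instead, an irreducible module over the finite $W$-algebra. We settle this question for linear groups. The module is always semisimple and multiplicity free, and the dimension of each constituent is the Goldie rank of the annihilator of the representation. For the real points of an adjoint group, it is irreducible under the $W$-algebra together with the stabilizer of the Whittaker character. For a connected simple group, it is irreducible under the $W$-algebra alone, except for the Lie algebras $\lie{so}(p,q)$ with $q\geq 2$ and $p-q\geq 3$ odd, where this fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The uniqueness of Whittaker models is a cornerstone of the representation theory of quasi-split groups. By Shalika \cite{S} and Kostant \cite{Ko}, an irreducible representation of such a group has at most one continuous Whittaker vector up to a scalar. For other real groups the space of these vectors is finite dimensional, but its dimension is unbounded. In this paper we prove the statement which replaces uniqueness for an arbitrary linear group.

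Let $G_{\C}$ be a simply connected complex semisimple group with Lie algebra $\lie{g}$, and let $\lie{g}_{0}$ be a real form of $\lie{g}$. Put
\[
G^{+}:=\{g\in G_{\C}\mid \Ad(g)\lie{g}_{0}=\lie{g}_{0}\},
\]
and let $G$ be an open subgroup of $G^{+}$. This setting covers every open subgroup $G_{1}$ of the real points of a connected reductive group. Indeed, if $Z_{1}$ is the center of the complex group, an irreducible representation of $G_{1}$ extends to $G_{1}Z_{1}$, and then pulls back to an irreducible representation of such a $G$.

Fix an Iwasawa decomposition $G=KAN$ and a non-degenerate unitary character $\eta$ of $N$. Its differential is also written $\eta$. Let $M$ be the centralizer of $A$ in $K$, and $M^{\eta}$ the stabilizer of $\eta$ in $M$. The corresponding subgroups of $G^{+}$ are $M^{+}$ and $M^{+,\eta}$. With $U=U(\lie{g})$, define
\[
\neta:=\{Y-\eta(Y)\mid Y\in\lie{n}\},
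\qquad
\W:=(U/\neta U)^{\ad\lie{n}}.
\]
The algebra $\W$ is the finite $W$-algebra of Kostant and Lynch \cite{Ko, Ly}. For a Harish-Chandra module $V$ with Casselman--Wallach globalization $V_{\infty}$, put
\[
V_{\eta}:=V_{\infty}\big/\,\overline{\neta V_{\infty}}.
\]
Its dual is the space of continuous Whittaker vectors. Both $\W$ and $M^{\eta}$ act on $V_{\eta}$. We call $V$ \emph{$\eta$-generic} if $V_{\eta}\neq 0$.

When $G$ is quasi-split, $\W$ is the center of $U$. So multiplicity one says exactly that $V_{\eta}$ is an irreducible $\W$-module for every irreducible $\eta$-generic $V$. Matumoto raised the question whether this holds for all $G$, in lectures around 2010. As we recall their abstracts, he announced a positive answer in type A, a counterexample to the unrestricted statement, and a refined conjecture. We know of no published account, so we do not claim that our formulation is his, or that our counterexample differs from his.

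In \cite{M1, M2} Matumoto related $\dim V_{\eta}$ to wave front sets and to Goldie rank polynomials, which give Goldie ranks only up to a scalar. Taniguchi studied Whittaker models together with their $M^{\eta}$-types for $U(n,1)$ and $Spin(r,1)$ in \cite{T1, T2}, and he treats split groups in \cite{T3}.

The group $G=Spin(4,1)$ shows what to expect. Consider the principal series representation on the $1$-forms of the three-sphere. It has three composition factors, two of which are discrete series $\pi^{+}$ and $\pi^{-}$, and $\dim V_{\eta}=1$ for each factor $V$. For the disconnected group $G^{+}$, the sum $V=\pi^{+}\oplus\pi^{-}$ is irreducible. Then $V_{\eta}$ is a sum of two $\W$-stable lines, which $M^{+,\eta}$ interchanges. We shall see that such a splitting can be caused only by the simple factors
\begin{equation}\label{eq:list}
\lie{so}(p,q)\quad(q\geq 1,\ p-q\geq 3\text{ odd}),
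\qquad
\lie{sp}(q,q)\quad(q\geq 1).
\end{equation}

For a primitive ideal $J$, let $r(J)$ be the Goldie rank of $U/J$, and let $m(J)$ be the multiplicity of $U/J$ along its associated variety. Let $n(V)$ be the number of inequivalent twists of $V$ by elements of $M^{+,\eta}$. Our result for general groups is the following.

\begin{theorem}[Theorem~\ref{thm:general}]
Let $V$ be an irreducible $\eta$-generic Harish-Chandra module and $J=\Ann V$.
\begin{enumerate}
\item $V_{\eta}$ is a direct sum of pairwise inequivalent irreducible $\W$-modules of dimension $r(J)$, and
\[
\dim V_{\eta}=\frac{m(J)}{n(V)\,r(J)}.
\]
\item If $G\supset M^{+,\eta}$, for instance if $G=G^{+}$, then $V_{\eta}$ is an irreducible $(\W,M^{\eta})$-module.
\item If $\lie{g}_{0}$ has no simple factor in \eqref{eq:list}, then $V_{\eta}$ is an irreducible $\W$-module and $\dim V_{\eta}=r(J)$.
\end{enumerate}
\end{theorem}

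A principal series representation of a quasi-split group has exactly one $\eta$-generic composition factor. Theorem~\ref{thm:ps} extends this fact. Outside the list \eqref{eq:list}, the $\eta$-generic factors and their multiplicities can be read off from a generalized Verma module.

For connected groups, a part of the list \eqref{eq:list} turns out not to be exceptional. The final answer is as follows.

\begin{theorem}[Theorem~\ref{thm:main}]
Suppose that $\lie{g}_{0}$ is simple and $G$ is the identity component of $G^{+}$. Then $V_{\eta}$ is an irreducible $\W$-module for every irreducible $\eta$-generic $V$ if and only if $\lie{g}_{0}$ is not $\lie{so}(p,q)$ with $q\geq 2$ and $p-q\geq 3$ odd.
\end{theorem}

Part of our argument resembles \cite[\S4.2]{T1}. There the Jacquet integral is used $M^{\eta}$-equivariantly to identify the Whittaker vectors of a principal series with the inducing representation. Exactness cuts that representation into pieces, one for each composition factor, and a count of dimensions turns inequalities into equalities. That argument needs the composition series of the principal series, which is known for $U(n,1)$. We work with a composition series of a Harish-Chandra bimodule, which need not be known explicitly. The resulting pieces are irreducible by a theorem of Losev \cite{L2}. The device of applying bimodules to a module with a single Whittaker vector was used by Losev for parabolic category $\mathcal{O}$ in \cite{L3}. Goldie ranks are compared with dimensions of $\W$-modules in \cite{L1, L3, P2}.

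The known results we need are collected in \S\ref{sec:prelim}. The first theorem is proved in \S\ref{sec:general} and applied to principal series in \S\ref{sec:ps}. In \S\ref{sec:exceptions} we examine the groups in \eqref{eq:list} and obtain the second theorem. In \S\ref{sec:end} we comment on non-linear groups.

We close the introduction with some notation. The Lie algebra of a real group such as $N$ is written $\lie{n}_{0}$, and its complexification $\lie{n}$. A superscript $0$ means the identity component. The center of $G_{\C}$ is $Z$, the Cartan involution is $\theta$, and $G_{c}\supset K$ is the corresponding compact form of $G_{\C}$. Harish-Chandra modules are $(\lie{g},K)$-modules of finite length. The letter $F$ denotes a finite dimensional representation of $G_{\C}$. Standard facts on representations of $G$ are in \cite{Kn, W2}, and those on ideals and bimodules are in \cite{Ja}.

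\section{Whittaker vectors and the finite $W$-algebra}\label{sec:prelim}

\subsection{Whittaker models}
Let $\bar{P}=MA\bar{N}$ be the parabolic subgroup opposite to $MAN$. For an irreducible representation $\sigma$ of $MA$, let $I(\sigma)$ be the Harish-Chandra module obtained by normalized induction from $\bar{P}$. The sections with compact support in the open cell form a $\lie{g}$-submodule $C_{c}^{\infty}(N,\sigma)$ of $I(\sigma)_{\infty}$.

\begin{theorem}\label{thm:CW}
\begin{enumerate}
\item (Casselman; see \cite{M2, CHM} and \cite[Theorem~4.1]{T1}.) The functor $V\mapsto V_{\eta}$ is exact and takes finite dimensional values.
\item (Wallach \cite{W1}.) The map $\varphi\mapsto\int_{N}\eta(n)^{-1}\varphi(n)\,dn$ on $C_{c}^{\infty}(N,\sigma)$ extends to $I(\sigma)_{\infty}$, by continuation of the Jacquet integral, and induces an isomorphism $I(\sigma)_{\eta}\simeq\sigma$.
\end{enumerate}
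\end{theorem}

\begin{remark}\label{rem:differential}
The isomorphism in (2) is $M^{\eta}$-equivariant, and it makes the space of $\sigma$ a $\W$-module. Since $C_{c}^{\infty}(N,\sigma)$ already maps onto $\sigma$, this $\W$-module depends only on the differential of $\sigma$.
\end{remark}

\subsection{The nilpotent orbit attached to $\eta$}
Let $L_{\C}$ be the centralizer of $\lie{a}$ in $G_{\C}$. It is connected, and
\begin{equation}\label{eq:M}
M\subset L_{\C}\cap G_{c}=M^{0}\exp(\I\lie{a}_{0}).
\end{equation}
So $M$ is generated by $M^{0}$ and by elements which are central in $L_{\C}$. Since $M^{+}$ meets every component of $G^{+}$, it also follows that $G$ is normal in $G^{+}$.

By means of the Killing form, write $\eta=\I\langle f,\cdot\rangle$. Here $f=\sum_{\alpha}f_{\alpha}$, the sum is over the simple restricted roots, and $0\neq f_{\alpha}\in(\lie{g}_{0})_{-\alpha}$. Define $h\in\lie{a}_{0}$ by $\alpha(h)=2$ for all simple $\alpha$. The bracket $[\theta f_{\alpha},f_{\beta}]$ is zero for $\alpha\neq\beta$, and is a non-zero multiple of the coroot for $\alpha=\beta$. Hence there is an $\lie{sl}_{2}$-triple $(e,h,f)$ with $e=\sum c_{\alpha}\theta f_{\alpha}$, $c_{\alpha}\in\R^{\times}$.

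Thus $f$ is even, $\lie{n}$ is the sum of the positive eigenspaces of $\ad h$, and $\W$ is the finite $W$-algebra of the orbit $\Orb:=\Ad(G_{\C})f$. Let $Q\subset L_{\C}$ be the centralizer of the triple. It acts on $\W$, and its Lie algebra $\lie{q}$ maps naturally into $\W$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item $M^{+,\eta}$ is Zariski dense in $Q$.
\item Let $\lie{g}_{0}$ be simple. Then $Q/ZQ^{0}$ has order two if $\lie{g}_{0}$ is in \eqref{eq:list}, and is trivial otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $M^{+,\eta}$ fixes $h$ and $f$, so it lies in $Q$. Since $L_{\C}$ preserves each restricted root space, $Q$ is the centralizer of $\lie{a}$ and of all $f_{\alpha}$, $\theta f_{\alpha}$. So $Q$ is stable under $\theta$ and under the conjugation defining $G_{c}$. In particular $Q\cap G_{c}$ is Zariski dense in $Q$.

Write $l\in Q\cap G_{c}$ as $m\exp(\I H)$ according to \eqref{eq:M}. Then $\theta(l)^{-1}l=\exp(2\I H)$ fixes every $f_{\alpha}$, so it lies in $Z$. Therefore $\Ad(l)$ commutes with $\theta$, and hence preserves $\lie{g}_{0}$. This means $l\in M^{+,\eta}$.

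(2) The weighted Dynkin diagram of $\Orb$ has $0$ at the black vertices of the Satake diagram and $2$ at the white ones. If $\lie{g}_{0}$ is compact or quasi-split, then $\Orb$ is zero or principal, and $Q/ZQ^{0}$ is trivial. It is trivial for all orbits in type A as well. The other classical cases are listed below. The last column is the centralizer of the triple in the complex special orthogonal or symplectic group.
\[
\begin{array}{l|l|l}
\lie{g}_{0}&\Orb&\text{centralizer}\\ \hline
\lie{so}(p,q),\ p-q\geq 3&[2q+1,1^{p-q-1}]&S(O_{1}\times O_{p-q-1})\\
\lie{sp}(p,q),\ p>q&[(2q+1)^{2},1^{2(p-q-1)}]&Sp_{2}\times Sp_{2(p-q-1)}\\
\lie{sp}(q,q)&[(2q)^{2}]&O_{2}\\
\lie{so}^{*}(2k)&[k^{2}]&Sp_{2}\text{ or }SO_{2}
\end{array}
\]
In the first row, $-1$ lies in the non-identity component if $p-q$ is even, and there is no center if $p-q$ is odd. In the third row, $-1$ lies in the identity component. For EIII, EIV, EVI, EVII, EIX and FII, the orbits are $A_{4}$, $2A_{2}$, $E_{6}$, $(A_{5})''$, $E_{6}$ and $\widetilde{A}_{2}$. Their centralizers in the adjoint group are connected. See \cite[\S\S6.1, 8.4]{CM}.
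\end{proof}

\subsection{Harish-Chandra bimodules}
The next two theorems are usually stated with left and right interchanged. The principal anti-automorphism of $U$ converts one form into the other.

\begin{theorem}\label{thm:Skryabin}
\begin{enumerate}
\item (Skryabin \cite[Appendix]{P1}.) The functor $E\mapsto E\otimes_{\W}(U/\neta U)$ is an equivalence from right $\W$-modules to right $U$-modules on which $\neta$ acts locally nilpotently. Its inverse takes the vectors killed by $\neta$.
\item (Losev \cite[Theorem~1.2.2]{L1}.) For a finite dimensional irreducible left $\W$-module $E$, let $J(E)$ be the annihilator of $E^{*}\otimes_{\W}(U/\neta U)$. It is a primitive ideal with associated variety $\overline{\Orb}$, and $r(J(E))\leq\dim E$.
\end{enumerate}
\end{theorem}

A \emph{Harish-Chandra bimodule} is a finitely generated $U$-bimodule $B$ on which $\ad\lie{g}$ is locally finite. For such $B$, put
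\[
B_{\dagger}:=(B/\neta B)^{\ad\lie{n}}.
\]
This is a $\W$-bimodule with a compatible action of $Q$, whose differential is the adjoint action of $\lie{q}$. For a finitely generated left $U$-module $X$ with associated variety in $\overline{\Orb}$, let $\operatorname{mult}X$ be the length of $\operatorname{gr}X$ at the generic point of $\overline{\Orb}$. Let $\mathrm{HC}_{\overline{\Orb}}$ be the category of Harish-Chandra bimodules with associated variety in $\overline{\Orb}$.

\begin{theorem}[Losev {\cite[Theorem~1.3.1 and \S3.5]{L2}}; for (1) see also \cite{Gi}]\label{thm:Losev}
\leavevmode
\begin{enumerate}
\item $B\mapsto B_{\dagger}$ is an exact tensor functor from Harish-Chandra bimodules to $Q$-equivariant $\W$-bimodules.
\item $\dim B_{\dagger}=\operatorname{mult}B$ for $B\in\mathrm{HC}_{\overline{\Orb}}$.
\item The functor induced on the Serre quotient of $\mathrm{HC}_{\overline{\Orb}}$ by the objects with $B_{\dagger}=0$ is fully faithful, and its image is closed under subquotients.
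\end{enumerate}
\end{theorem}

By (3), if $B\in\mathrm{HC}_{\overline{\Orb}}$, every $Q$-stable sub-bimodule of $B_{\dagger}$ is $C_{\dagger}$ for a sub-bimodule $C\subset B$.

\section{The general case}\label{sec:general}

\subsection{Principal series induced from characters}

\begin{lemma}\label{lem:character}
For every irreducible representation $\sigma$ of $MA$, there are a character $\chi$ of $MA$ and an irreducible $F$ such that $\sigma$ is a quotient of the $\bar{P}$-module $F\otimes\chi$. Consequently, every irreducible Harish-Chandra module is a subquotient of some $F\otimes I(\chi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\sigma$ is irreducible under $[\lie{m},\lie{m}]$. Extend its highest weight to a dominant integral weight of $\lie{g}$, and let $F$ be the corresponding representation. Then $\sigma_{1}:=F/\bar{\lie{n}}F$ is isomorphic to $\sigma$ as an $[\lie{m},\lie{m}]$-module. So $\chi:=\Hom_{[\lie{m},\lie{m}]}(\sigma_{1},\sigma)$ is a character of $MA$, and $\sigma\simeq\sigma_{1}\otimes\chi$. It follows that $I(\sigma)$ is a quotient of $F\otimes I(\chi)$. The subquotient theorem gives the last assertion.
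\end{proof}

Fix a character $\chi$ of $MA$. By Theorem~\ref{thm:CW}, $\dim I(\chi)_{\eta}=1$. So $I(\chi)$ has exactly one $\eta$-generic composition factor, which we call $V(\chi)$.

The algebra $U$ acts on smooth and on distribution sections of the line bundle defining $I(\chi)$ through an algebra of twisted differential operators on $G_{\C}/\bar{P}_{\C}$. Let $D=U/J_{\chi}$ be the image of $U$ in that algebra. Let $\B$ be the category of Harish-Chandra bimodules $B$ with $BJ_{\chi}=0$. Every object of $\B$ is a quotient of some $F\otimes D$. It has finite length, because $D$ has an infinitesimal character.

\begin{lemma}\label{lem:D}
We have $\B\subset\mathrm{HC}_{\overline{\Orb}}$ and $\dim(F\otimes D)_{\dagger}=\dim F$. For $B\in\B$, the right action of $\W$ on $B_{\dagger}$ is given by the character $\W\to D_{\dagger}=\C$.
\end{lemma}

\begin{proof}
Since $f$ is even, the moment map $T^{*}(G_{\C}/\bar{P}_{\C})\to\overline{\Orb}$ is proper and birational. Hence the regular functions on this cotangent bundle form a finite $\C[\overline{\Orb}]$-module of generic rank one. For the filtration by order, $\operatorname{gr}D$ is a submodule of it containing $1$. So $D\in\mathrm{HC}_{\overline{\Orb}}$ and $\operatorname{mult}(F\otimes D)=\dim F$. Now apply Theorem~\ref{thm:Losev}(1), (2) and $B=B\otimes_{U}D$.
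\end{proof}

\subsection{Whittaker vectors of tensor products}
Let $B$ be a Harish-Chandra bimodule and $X$ a Harish-Chandra module. With the diagonal action of $K$, the module $B\otimes_{U}X$ is a quotient of some $F\otimes X$. So it is a Harish-Chandra module.

\begin{lemma}\label{lem:surjection}
The assignment $b\otimes x\mapsto b\otimes x$ induces a surjection
\begin{equation}\label{eq:map}
B_{\dagger}\otimes_{\W}X_{\eta}\longrightarrow(B\otimes_{U}X)_{\eta}
\end{equation}
of $(\W,M^{\eta})$-modules, natural in $B$ and $X$.
\end{lemma}

\begin{proof}
On $B/\neta B$, right multiplication by $Y-\eta(Y)$, $Y\in\lie{n}$, equals $-\ad Y$. So $\neta$ acts locally nilpotently, and Theorem~\ref{thm:Skryabin}(1) gives $B/\neta B=B_{\dagger}\otimes_{\W}(U/\neta U)$. Hence, for every left $U$-module $X'$,
\begin{equation}\label{eq:algebraic}
(B\otimes_{U}X')/\neta(B\otimes_{U}X')\simeq B_{\dagger}\otimes_{\W}(X'/\neta X').
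\end{equation}

Each $b\in B$ lies in a finite dimensional $\ad\lie{g}$-stable subspace $F$. The homomorphism $F\otimes X\to B\otimes_{U}X$ extends continuously to the globalizations, so $x\mapsto b\otimes x$ does too. We obtain a $U$-linear map $B\otimes_{U}X_{\infty}\to(B\otimes_{U}X)_{\infty}$ with dense image. By \eqref{eq:algebraic}, it induces a map from $B_{\dagger}\otimes_{\W}(X_{\infty}/\neta X_{\infty})$ to $(B\otimes_{U}X)_{\eta}$. This map is onto, since the target is finite dimensional.

If $b$ represents an element of $B_{\dagger}$, then $b\neta\subset\neta B$. By continuity, $x\mapsto b\otimes x$ sends the closure of $\neta X_{\infty}$ to zero in $(B\otimes_{U}X)_{\eta}$. So the map factors through \eqref{eq:map}. Equivariance and naturality are clear from its definition.
\end{proof}

\begin{definition}
A Harish-Chandra module $X$ is \emph{of type $\chi$} if $J_{\chi}X=0$ and $V(\chi)$ is its only $\eta$-generic composition factor, with multiplicity one.
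\end{definition}

The module $I(\chi)$ is of type $\chi$. For any $X$ of type $\chi$, the space $X_{\eta}$ is a line on which $\W$ acts through $D_{\dagger}$.

\begin{proposition}\label{prop:tensor}
If $B\in\B$ and $X$ is of type $\chi$, then \eqref{eq:map} is an isomorphism
\[
B_{\dagger}\otimes_{\C}X_{\eta}\simeq(B\otimes_{U}X)_{\eta}.
\]
\end{proposition}

\begin{proof}
We count dimensions for $B=F\otimes D$, in which case $B\otimes_{U}X=F\otimes X$. Lemma~\ref{lem:surjection}, applied to $F\otimes U$, shows that $(F\otimes V)_{\eta}=0$ whenever $V_{\eta}=0$. By exactness,
\[
\dim(F\otimes X)_{\eta}=\dim(F\otimes V(\chi))_{\eta}=\dim(F\otimes I(\chi))_{\eta}.
\]
The module $F\otimes I(\chi)$ is filtered by the principal series induced from the composition factors of the $\bar{P}$-module $F\otimes\chi$. By Theorem~\ref{thm:CW}, the common dimension is therefore $\dim F$. This equals $\dim B_{\dagger}$ by Lemma~\ref{lem:D}, so the surjection \eqref{eq:map} is bijective.

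A general $B\in\B$ has a presentation $F'\otimes D\to F\otimes D\to B\to 0$, and both sides of \eqref{eq:map} are right exact in $B$.
\end{proof}

\subsection{Simple bimodules}

\begin{proposition}\label{prop:simple}
Let $B\in\B$ be simple with $B_{\dagger}\neq 0$, and let $J$ be its left annihilator.
\begin{enumerate}
\item $B_{\dagger}$ is irreducible under $Q$ and the left action of $\W$.
\item As a left $\W$-module, $B_{\dagger}=E_{1}\oplus\dots\oplus E_{k}$, where the $E_{i}$ are irreducible, pairwise inequivalent, and permuted transitively by $Q/ZQ^{0}$.
\item $(U/J')_{\dagger}=0$ for every ideal $J'$ properly containing $J$, and
\[
(U/J)_{\dagger}\simeq\End(E_{1})\times\dots\times\End(E_{k}).
\]
\item $J(E_{i})=J$, $\dim E_{i}=r(J)$ and $m(J)=k\,r(J)^{2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{thm:Losev}(3), $B_{\dagger}$ is a simple $Q$-equivariant bimodule. The right action is scalar by Lemma~\ref{lem:D}.

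(2) The algebra $\W$ is a tensor product, and $Q$ is a direct product, over the simple factors of $\lie{g}_{0}$. By (1), $B_{\dagger}$ is an outer tensor product of irreducible modules for these factors. So it is enough to treat one factor, and then $Q/ZQ^{0}$ has order at most two by Lemma~\ref{lem:Q}.

The group $Z$ acts by scalars, and $\lie{q}$ acts through the left action of $\W$ up to scalars. Hence $ZQ^{0}$ preserves every left $\W$-submodule and acts trivially on $\End_{\W}(B_{\dagger})$. Let $s\in Q$ generate $Q/ZQ^{0}$, and let $E$ be an irreducible $\W$-submodule. By (1), $B_{\dagger}$ is $E$ or $E\oplus sE$. Suppose that the second case holds with $sE\simeq E$. Then $\End_{\W}(B_{\dagger})$ is the algebra of $2\times 2$ matrices. The automorphism of it defined by $s$ is inner, so it fixes a non-scalar element. This contradicts (1) and Schur's lemma.

(3) The ideal $J$ is prime because $B$ is simple. Since $B$ is finitely generated on the right, the left module $U/J$ embeds in a finite sum of copies of $B$. So $U/J\in\mathrm{HC}_{\overline{\Orb}}$. A proper quotient of the prime ring $U/J$ has smaller Gelfand--Kirillov dimension, which gives the first assertion.

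By Theorem~\ref{thm:Losev}(3), the algebra $(U/J)_{\dagger}$ then has no $Q$-stable ideal other than zero and itself. Hence it acts faithfully on $B_{\dagger}$. The second assertion follows from (2) and the density theorem.

(4) Put $d=\dim E_{i}$. By (3), $E_{i}^{*}$ is a quotient of the right $\W$-module $(U/J)_{\dagger}$. So $E_{i}^{*}\otimes_{\W}(U/\neta U)$ is a quotient of $U/(J+\neta U)$, and $J\subset J(E_{i})$. By Theorem~\ref{thm:Skryabin}(2) and the first assertion of (3), we get $J=J(E_{i})$ and $r(J)\leq d$.

For the opposite inequality, let $\rho(X)$ be the length of a finitely generated left $U/J$-module $X$ after extension to the ring of fractions of $U/J$. Thus $\rho(U/J)=r(J)$. The function $\operatorname{mult}$ is additive and vanishes on torsion modules, so it is proportional to $\rho$. By Theorem~\ref{thm:Losev}(2), $\operatorname{mult}B=kd$ and $m(J)=\operatorname{mult}(U/J)=kd^{2}$. Therefore $r(J)=d\,\rho(B)$, and $\rho(B)$ is a positive integer. Hence $r(J)=d$.
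\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{thm:general}
Let $V$ be an irreducible $\eta$-generic Harish-Chandra module and $J=\Ann V$.
\begin{enumerate}
\item $V_{\eta}$ is a direct sum of pairwise inequivalent irreducible $\W$-modules of dimension $r(J)$, and $\dim V_{\eta}=m(J)/(n(V)\,r(J))$.
\item If $G\supset M^{+,\eta}$, then $V_{\eta}$ is an irreducible $(\W,M^{\eta})$-module.
\item If $\lie{g}_{0}$ has no simple factor in \eqref{eq:list}, then $V_{\eta}$ is an irreducible $\W$-module and $\dim V_{\eta}=r(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:character}, $V$ is a subquotient of $F\otimes I(\chi)=(F\otimes D)\otimes_{U}I(\chi)$ for some $F$ and $\chi$. A composition series of $F\otimes D$ induces a filtration of this module. Each step is a quotient of $B\otimes_{U}I(\chi)$ for a composition factor $B$ of $F\otimes D$. So $V$ is a subquotient of $B\otimes_{U}I(\chi)$ for one such $B$. By exactness and Proposition~\ref{prop:tensor},
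\begin{equation}\label{eq:subquotient}
V_{\eta}\text{ is a non-zero $(\W,M^{\eta})$-subquotient of }B_{\dagger}\otimes\chi|_{M^{\eta}}.
\end{equation}
The left annihilator of $B$ is contained in $J$. Since $V=(U/J)\otimes_{U}V$, Lemma~\ref{lem:surjection} gives $(U/J)_{\dagger}\neq 0$. By Proposition~\ref{prop:simple}(3), that annihilator is equal to $J$.

The first half of (1) now follows from \eqref{eq:subquotient} and Proposition~\ref{prop:simple}(2), (4). Under the assumption of (3) we have $Q=ZQ^{0}$, so $k=1$, and (3) follows. Under the assumption of (2), every $M^{\eta}$-stable subspace of $B_{\dagger}$ is $Q$-stable by Lemma~\ref{lem:Q}(1). So Proposition~\ref{prop:simple}(1) proves (2), and in this case
\begin{equation}\label{eq:dim}
\dim V_{\eta}=\dim B_{\dagger}=m(J)/r(J).
\end{equation}

Finally, let $G$ be arbitrary, and let $V'$ be an irreducible Harish-Chandra module of $G\,M^{+,\eta}$ containing $V$. By Clifford theory, $V'$ is the sum of the $n(V)$ twists of $V$, each with the same multiplicity. This multiplicity is one, because $V'_{\eta}$ is multiplicity free. A twist by $M^{+,\eta}$ changes neither the annihilator nor $\dim V_{\eta}$. So \eqref{eq:dim} for $V'$ gives $n(V)\dim V_{\eta}=m(J)/r(J)$.
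\end{proof}

\section{Composition factors of principal series}\label{sec:ps}

Let $\sigma$ be an irreducible representation of $MA$. Denote by $\Delta(\sigma)$ the $\lie{g}$-module of distribution sections of the bundle defining $I(\sigma)$ which are supported at the base point of $G/\bar{P}$. This is the generalized Verma module induced from the $\bar{\lie{p}}$-module $\sigma$, shifted so that its infinitesimal character is that of $I(\sigma)$. Call a composition factor of $\Delta(\sigma)$ \emph{large} if its Gelfand--Kirillov dimension is $\dim N$.

\begin{theorem}\label{thm:ps}
Suppose that $\lie{g}_{0}$ has no simple factor in \eqref{eq:list}.
\begin{enumerate}
\item Two $\eta$-generic composition factors of $I(\sigma)$ with the same annihilator are isomorphic.
\item For each primitive ideal $J$, the number of $\eta$-generic factors of $I(\sigma)$ with annihilator $J$ equals the number of large factors of $\Delta(\sigma)$ with annihilator $J$. Both are counted with multiplicity.
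\end{enumerate}
\end{theorem}

\begin{proof}
Choose $F$ and $\chi$ as in Lemma~\ref{lem:character}.

(1) The two factors occur in $B\otimes_{U}I(\chi)$ and $B'\otimes_{U}I(\chi)$, where $B$ and $B'$ are composition factors of $F\otimes D$ with the same left annihilator. Since $Q=ZQ^{0}$, Proposition~\ref{prop:simple}(3) shows that $B_{\dagger}$ and $B'_{\dagger}$ are isomorphic irreducible left $\W$-modules. The right actions are given by the same character, so the isomorphism commutes with $Q^{0}$. The group $Z$ acts on both by its character on $F$. By Theorem~\ref{thm:Losev}(3), the simple bimodules $B$ and $B'$ are isomorphic. By Proposition~\ref{prop:tensor}, $B\otimes_{U}I(\chi)$ has only one $\eta$-generic factor.

(2) By Theorem~\ref{thm:general} and its proof, the first number is the number of composition factors $E$ of the $\W$-module $I(\sigma)_{\eta}$ with $J(E)=J$.

Put $H(X)=X/\neta X$. The integral in Theorem~\ref{thm:CW}(2) extends to compactly supported distributions on $N$. By continuity it still intertwines the actions of $\W$. As $\Delta(\sigma)$ is free over $U(\lie{n})$, we obtain an isomorphism of $\W$-modules
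\[
H(\Delta(\sigma))\simeq I(\sigma)_{\eta}.
\]

The functor $H$ is exact on $U$-modules which are finitely generated over $U(\lie{n})$ \cite{Ko, Ly}. Indeed, $X\mapsto\varinjlim_{j}(X/\neta^{j}X)^{*}$ is exact by the Artin--Rees lemma for $U(\lie{n})$, and Theorem~\ref{thm:Skryabin}(1) applies to its values. Generalized Verma modules span the Grothendieck group of parabolic category $\mathcal{O}$. So on that category $\dim H(X)$ is the rank of $X$ over $U(\lie{n})$. In particular, a factor $X$ of $\Delta(\sigma)$ is large if and only if $H(X)\neq 0$.

Now $\Delta(\sigma)$ is a quotient of $F\otimes\Delta(\chi)$, and $J_{\chi}\Delta(\chi)=0$. So a large factor $X$ is a subquotient of $B\otimes_{U}\Delta(\chi)$ for a simple $B\in\B$. By \eqref{eq:algebraic}, $H(X)$ is then the irreducible $\W$-module $B_{\dagger}$, and $(U/\Ann X)_{\dagger}\neq 0$. Proposition~\ref{prop:simple}(3), (4) give $\Ann X=J(H(X))$. Hence the second number counts the same modules $E$ as the first.
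\end{proof}

\section{Determination of the exceptions}\label{sec:exceptions}

In this section $\lie{g}_{0}$ is one of the algebras \eqref{eq:list} and $G$ is the identity component of $G^{+}$. Let $\sgn$ be the non-trivial character of $Q/ZQ^{0}$.

\subsection{A criterion for irreducibility}
When $B_{\dagger}$ splits into two $\W$-modules, we have to decide whether $B\otimes_{U}I(\chi)$ splits accordingly.

\begin{lemma}\label{lem:criterion}
Suppose that $V(\chi)$ is the only irreducible $\eta$-generic module with its infinitesimal character. Then $V_{\eta}$ is an irreducible $\W$-module for every irreducible $\eta$-generic subquotient $V$ of any $F\otimes I(\chi)$.
\end{lemma}

\begin{proof}
Choose a simple $B\in\B$ such that $V$ is a subquotient of $T:=B\otimes_{U}I(\chi)$. If $B_{\dagger}$ is irreducible over $\W$, we are done by \eqref{eq:subquotient}. So let $B_{\dagger}=E_{1}\oplus E_{2}$. It suffices to show that $T$ has at least two $\eta$-generic composition factors. The operator which is $1$ on $E_{1}$ and $-1$ on $E_{2}$ is an isomorphism of equivariant bimodules
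\[
\varepsilon:B_{\dagger}\otimes\sgn\longrightarrow B_{\dagger}.
\]

We first realize $D_{\dagger}\otimes\sgn$ by a bimodule. A surjection $F'\otimes D\to B$, combined with $\varepsilon$, gives a non-zero morphism
\[
(F'\otimes U)_{\dagger}\otimes_{\W}(D_{\dagger}\otimes\sgn)\longrightarrow B_{\dagger}.
\]
The bimodules $F'\otimes U$ and $F'^{*}\otimes U$ are dual to each other, and a tensor functor preserves duals. By adjunction, the line $D_{\dagger}\otimes\sgn$ embeds in $(F'^{*}\otimes B)_{\dagger}$. By Theorem~\ref{thm:Losev}(3), there is a simple $S\in\B$ with $S_{\dagger}\simeq D_{\dagger}\otimes\sgn$. Since $(S/J_{\chi}S)_{\dagger}=D_{\dagger}\otimes_{\W}S_{\dagger}\neq 0$, we also have $J_{\chi}S=0$.

Put $X=S\otimes_{U}I(\chi)$. It is killed by $J_{\chi}$, and $\dim X_{\eta}=1$ by Proposition~\ref{prop:tensor}. By our assumption, its $\eta$-generic factor is $V(\chi)$. So $X$ is of type $\chi$.

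Let $\mathcal{C}$ be the Serre quotient of the category of Harish-Chandra modules by the modules $Y$ with $Y_{\eta}=0$. A homomorphism becomes invertible in $\mathcal{C}$ if and only if it is bijective after applying $(\cdot)_{\eta}$. We construct two isomorphisms from $B\otimes_{U}X$ to $T$ in $\mathcal{C}$.

First, there is a diagram
\[
X\hookleftarrow X_{1}\rightarrow V(\chi)\leftarrow X_{2}\hookrightarrow I(\chi)
\]
of modules of type $\chi$, in which the two middle arrows are surjective. Apply $B\otimes_{U}-$. By Proposition~\ref{prop:tensor}, all arrows become invertible in $\mathcal{C}$. The induced map $B_{\dagger}\otimes X_{\eta}\to B_{\dagger}\otimes I(\chi)_{\eta}$ is the identity of $B_{\dagger}$ tensored with an isomorphism of lines.

Secondly, regard $\varepsilon$ as an isomorphism $(B\otimes_{U}S)_{\dagger}\to B_{\dagger}$. By Theorem~\ref{thm:Losev}(3), it comes from a diagram $B\otimes_{U}S\hookleftarrow C\to B$ in $\B$ whose arrows become bijective under $\dagger$. Apply $-\otimes_{U}I(\chi)$. By Proposition~\ref{prop:tensor} again, we get an isomorphism $B\otimes_{U}X\to T$ in $\mathcal{C}$. This one induces $\varepsilon$ tensored with an isomorphism of lines.

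Composing one of these with the inverse of the other, we obtain an automorphism of $T$ in $\mathcal{C}$ which is not scalar on $T_{\eta}$. By Schur's lemma, $T$ is not simple in $\mathcal{C}$. So it has at least two $\eta$-generic factors.
\end{proof}

\subsection{The groups $Spin(2n,1)$ and $Sp(q,q)$}

\begin{proposition}\label{prop:good}
Let $G$ be $Spin(2n,1)$, $n\geq 2$, or $Sp(q,q)$. Then $V_{\eta}$ is an irreducible $\W$-module for every irreducible $\eta$-generic $V$.
\end{proposition}

\begin{proof}
Choose $\chi$ such that $V$ is a subquotient of some $F\otimes I(\chi)$. Two changes of $\chi$ preserve this property.
\begin{enumerate}
\item[(a)] We may conjugate $\chi$ by the restricted Weyl group, since this does not change the composition factors of $I(\chi)$.
\item[(b)] We may multiply $\chi$ by an algebraic character $\xi$ of $L_{\C}$. Indeed, $\xi^{-1}$ occurs in some $F'$, so $I(\chi)$ is a subquotient of $F'\otimes I(\chi\xi)$.
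\end{enumerate}
We shall arrange that every $\sigma$ for which $I(\sigma)$ has the infinitesimal character of $I(\chi)$ is conjugate to $\chi$. By the subquotient theorem, Lemma~\ref{lem:criterion} then applies. In both cases $M$ is connected and semisimple, so $\chi$ is trivial on $M$.

Let $G=Spin(2n,1)$. The infinitesimal character of $I(\sigma)$ is $(x',\mu_{1},\dots,\mu_{n-1})$. Here $x'$ is the parameter on $A$, and the numbers $\mu_{1}>\dots>\mu_{n-1}>0$ in $\frac{1}{2}\Z$ determine $\sigma|_{M}$. For $\chi$ it is
\[
(x,\,n-\tfrac{3}{2},\,n-\tfrac{5}{2},\,\dots,\,\tfrac{1}{2}).
\]
By (b) we may shift $x$ by integers, and so assume $|\operatorname{Re}x|\leq\frac{1}{2}$. Suppose the two sequences agree up to order and signs. If $\pm x$ is one of the $\mu_{i}$, then it equals $\frac{1}{2}$. As the $\mu_{i}$ are distinct, we get in any case $\mu=(n-\frac{3}{2},\dots,\frac{1}{2})$ and $x'=\pm x$. So $\sigma$ is conjugate to $\chi$.

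Let $G=Sp(q,q)$, so that $L_{\C}=GL(2,\C)^{q}$. The infinitesimal character of $I(\sigma)$ consists of $q$ pairs $(a_{i},b_{i})$ with $a_{i}-b_{i}\in\Z_{>0}$, and these pairs determine $\sigma$. The restricted Weyl group permutes the pairs and replaces $(a,b)$ by $(-b,-a)$. For $\chi$ the pairs are $(x_{i}+\frac{1}{2},x_{i}-\frac{1}{2})$. By (a) and (b), we may assume that $|\operatorname{Re}x_{i}|\leq\frac{1}{2}$, and that $x_{i}=x_{j}$ whenever $x_{i}\equiv\pm x_{j}$ modulo $\Z$.

Regroup these $2q$ coordinates, with changes of sign, into pairs with positive integral difference. The two entries of a pair must come from the same value $x$ of the $x_{i}$. There are three cases.
\begin{itemize}
\item If $2x\notin\Z$, the pair is $(x+\frac{1}{2},x-\frac{1}{2})$ or $(-x+\frac{1}{2},-x-\frac{1}{2})$.
\item If $x=0$, the pair is $(\frac{1}{2},-\frac{1}{2})$.
\item If $x=\pm\frac{1}{2}$, half of the coordinates in question are $0$ and half are $\pm 1$. No pair contains two zeros, so every pair is $(1,0)$ or $(0,-1)$.
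\end{itemize}
Hence $\sigma$ is conjugate to $\chi$.
\end{proof}

\subsection{The groups $Spin(p,q)$ with $q\geq 2$}

\begin{proposition}\label{prop:bad}
Let $\lie{g}_{0}=\lie{so}(p,q)$ with $q\geq 2$ and $p-q\geq 3$ odd. Then $G$ has an irreducible unitary principal series $V$ such that $V_{\eta}$ is a reducible $\W$-module.
\end{proposition}

\begin{proof}
The group $G^{+}$ is the inverse image of $SO(p,q)$ in $Spin(p+q,\C)$, and $M^{+}$ is the inverse image of
\[
\{(u;t_{1},\dots,t_{q})\mid u\in SO(p-q),\ t_{j}=\pm 1\}.
\]
Let $\kappa$ be the character $t_{q}$ of $M^{+}$, extended trivially to $A$. The simple restricted roots are $\epsilon_{1}-\epsilon_{2},\dots,\epsilon_{q-1}-\epsilon_{q},\epsilon_{q}$. On their root spaces $M^{+}$ acts by $t_{1}t_{2},\dots,t_{q-1}t_{q}$ and $t_{q}u$. So, for a suitable non-zero $v\in\R^{p-q}$, the group $M^{+,\eta}$ is defined by
\begin{equation}\label{eq:stabilizer}
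t_{1}=\dots=t_{q},\qquad uv=t_{q}v.
\end{equation}
In particular, $\kappa$ is non-trivial on $M^{+,\eta}$.

Let $H_{1},\dots,H_{q}\in\lie{a}_{0}$ be dual to the $\epsilon_{j}$, and put $z_{j}=\exp(\pi\I H_{j})$. The $z_{j}$ are central in $M^{+}$ and generate it together with $M^{0}=Spin(p-q)$. Each $z_{j}^{2}$ is the non-trivial element of $Z$.

Let $\sigma$ be an extension to $M^{+}$ of the spin representation of $M^{0}$, so that $\sigma(z_{j}^{2})=-1$. Extend it to $M^{+}A$ by the unitary character with differential $\I\sum\nu_{j}\epsilon_{j}$, where
\[
\nu_{1}>\dots>\nu_{q-1}>\nu_{q}=0.
\]
The stabilizer of $\nu$ in the restricted Weyl group is $\{1,w\}$, where $w$ is the reflection in $\epsilon_{q}$. All automorphisms of $\lie{so}(p-q)$ are inner, so we may represent $w$ by an element centralizing $M^{0}$. This element fixes $z_{j}$ for $j<q$ and inverts $z_{q}$. Therefore
\[
w\sigma=\sigma\otimes\kappa.
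\]

Weyl conjugate unitary principal series are equivalent, so $I(\sigma)\simeq I(\sigma\otimes\kappa)$ as representations of $G^{+}$. Apply $(\cdot)_{\eta}$ and Remark~\ref{rem:differential}. We obtain an invertible operator $R$ on the space of $\sigma$ which commutes with $\W$ and satisfies
\[
R\,\sigma(m)=\kappa(m)\,\sigma(m)\,R,\qquad m\in M^{+,\eta}.
\]
Since $\kappa$ is non-trivial on $M^{+,\eta}$, the operator $R$ is not scalar. So $I(\sigma)_{\eta}$ is a reducible $\W$-module.

Let $V$ be the restriction of $I(\sigma)$ to $G$. It is the principal series induced from $\sigma|_{MA}$. The element $z_{q-1}z_{q}^{-1}$ lies in the subgroup $SL(2,\R)$ attached to the root $\epsilon_{q-1}-\epsilon_{q}$. So it is a central element of $M$, and $\kappa$ takes the value $-1$ on it. Thus $w\sigma$ and $\sigma$ are inequivalent on $M$, and $\sigma|_{MA}$ has trivial stabilizer in the restricted Weyl group. By Bruhat's theorem \cite[Theorem~7.2]{Kn}, $V$ is irreducible.
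\end{proof}

\begin{remark}
Elements of $M$ satisfy $t_{1}\cdots t_{q}=1$. If $q$ is odd, \eqref{eq:stabilizer} therefore gives $M^{\eta}\subset ZQ^{0}$, and the above $V_{\eta}$ is reducible even as a $(\W,M^{\eta})$-module. So the assumption on $G$ in Theorem~\ref{thm:general}(2) cannot be dropped.
\end{remark}

Theorem~\ref{thm:general}(3) and Propositions~\ref{prop:good} and~\ref{prop:bad} together prove the second main theorem.

\begin{theorem}\label{thm:main}
Let $\lie{g}_{0}$ be any simple real Lie algebra, and let $G$ be the identity component of $G^{+}$. Then $V_{\eta}$ is an irreducible $\W$-module for every irreducible $\eta$-generic $V$ if and only if $\lie{g}_{0}$ is not $\lie{so}(p,q)$ with $q\geq 2$ and $p-q\geq 3$ odd. When this holds, $\dim V_{\eta}$ is the Goldie rank of $U/\Ann V$.
\end{theorem}

In the excluded case, \eqref{eq:subquotient} and Proposition~\ref{prop:simple} show that $\dim V_{\eta}$ is the Goldie rank or twice the Goldie rank.

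\section{Ending remark}\label{sec:end}

Linearity of $G$ is essential in Lemma~\ref{lem:character}, which connects every irreducible module with a principal series having a single Whittaker vector. For non-linear groups the theorems are false. In the double cover of $SL(3,\R)$, the group $M$ is the quaternion group of order eight. Its two-dimensional representation gives irreducible principal series with $\dim V_{\eta}=2$, while $\W$ acts by scalars. The determination of the multiplicities of the $\W$-module $V_{\eta}$ for covering groups is not treated here.

\end{document}
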